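\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorem}{Theorem}
\newcommand{\sumr}{\sideset{}{'}\sum}
\title{The third moment of primes in arithmetic progressions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Parry has stated a bound corresponding to $h^{1+\epsilon}$, where $h=x/Q$, for the third moment of the primes up to $x$ in arithmetic progressions, averaged over the moduli up to $Q$. We give a short proof of an asymptotic formula for this moment. It yields Parry's bound wherever that bound is true, and shows that the bound needs a correction when $h$ is a small power of $\log x$. The correction comes from coincident primes, and with these removed we prove the bound in its whole stated range. Apart from classical theorems on primes, the tools are Parseval's identity and the divisor bound.
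\end{abstract}

\section{Introduction}

Let $N^\epsilon\le h\le N^{1-\epsilon}$ and let $\mu_k$ be the $k$-th Gaussian moment. Montgomery and Soundararajan \cite{MS} predict that
\[
\frac1N\int_1^N\Big(\sum_{t<n\le t+h}\Lambda(n)-h\Big)^kdt=(\mu_k+o(1))\big(h\log(N/h)\big)^{k/2}.
\]
Under a strong form of the Hardy--Littlewood conjecture they reduce this to certain sums $R_k(h)$ of singular series. For odd $k$ these sums are much smaller than $h^{k/2}$. Kuperberg \cite{K} proved $R_3(h)\ll h(\log h)^5$, Bloom and Kuperberg \cite{BK} treated every odd $k$, and de la Bret\`eche \cite{dlB} found an asymptotic formula for $R_3(h)$. Leung \cite{L} has conditional results on the corresponding moments in progressions.

An average over the modulus makes the third moment accessible unconditionally. Write $L:=\log x$, let a dash restrict a sum to the $a\in[1,q]$ coprime to $q$, and put
\[
E_x=E_x(q,a):=\sum_{\substack{p\le x\\p\equiv a(q)}}\log p-\frac x{\phi(q)},\qquad
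M(Q):=\sum_{q\le Q}\phi(q)\sumr_aE_x^3 .
\]
Hooley \cite{H} proved that $M(Q)=o((QxL)^{3/2})+O(x^3/L^A)$ for $Q=o(x/L)$. After a first paper \cite{P1} with exponent $7/5$, Parry \cite{P2} stated that
\begin{equation}\label{parry}
M(Q)\ll Q^3\Big(\frac xQ\Big)^{1+\epsilon}+\frac{x^3}{L^A}\qquad\text{for }Q\le \frac x{L^2}.
\end{equation}
His argument builds on Hooley's circle method calculation and continues with approximate functional equations, a mean value of Dirichlet $L$-functions and a cancellation between contour integrals. We need none of these.

Let $\lambda(n):=\log n$ if $n$ is a prime not exceeding $x$, and $\lambda(n):=0$ otherwise. When $q$ and $a$ are understood, write $[f]:=\sum_{n\equiv a(q)}f(n)$.

\begin{theorem}
Let $A,\epsilon>0$. For $x\ge3$ and $1\le Q\le x$,
\begin{equation}\label{offdiag}
\sum_{q\le Q}\phi(q)\sumr_a\Big(E_x^3-3[\lambda^2]E_x+2[\lambda^3]\Big)\ll_{A,\epsilon}Q^2xL^\epsilon+\frac{x^3}{L^A}
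\end{equation}
and
\begin{equation}\label{asymp}
M(Q)=\frac3{\pi^2}Q^2xL^2+O_{A,\epsilon}\Big(Q^2xL^{1+\epsilon}+\frac{x^3}{L^A}\Big).
\end{equation}
\end{theorem}

The first term on the right of \eqref{parry} is $Q^2x(x/Q)^\epsilon$, so the theorem has the following consequences.
\begin{itemize}
\item The bound \eqref{parry} holds for $Q\le x/L^{2/\epsilon}$. For every $Q\le x$ it holds with $(x/Q)^{1+\epsilon}$ replaced by $(x/Q)L^2$.
\item \emph{As printed, \eqref{parry} is false for $\epsilon<1$.} At $Q=x/L^2$ we have $M(Q)\sim 3\pi^{-2}x^3/L^2$, while the right side of \eqref{parry} is $x^3/L^{4-2\epsilon}+x^3/L^A$, which is of smaller order when $A>2$. In the same way it fails, for large $A$, at $Q=x/L^\kappa$ whenever $2\le\kappa<2/\epsilon$.\footnote{In \cite[\S2]{P1}, on which \cite{P2} relies, the formula for $J_1(Q)$ has an error $O(xQL^2)$. This is later absorbed into $O(Q^2(x/Q)^{7/5})$, although the range $Q\le x/L^2$ does not permit it.}
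\item By \eqref{asymp}, the bound \eqref{parry} is valid exactly where its right side is $\gg Q^2xL^2$. So the theorem contains every true case of it.
\item The two extra terms in \eqref{offdiag} remove the contribution of coincident primes (see \eqref{distinct} below). What remains satisfies \eqref{parry} throughout $Q\le x/L^2$, since there $L\le x/Q$.
\end{itemize}
For $Q\ge x/L$ the main term in \eqref{asymp} goes back to Hooley \cite{H}.

We now set up the proof. We may suppose $x$ is large. Implied constants may depend on $A$ and $\epsilon$, and $\epsilon$ may change from line to line. Let
\[
B:=A+2,\qquad P:=x/L^B,\qquad R:=L^{10B+30}.
\]
With $c_r(n)$ Ramanujan's sum, let
\[
\nu(n):=\sum_{r\le R}\frac{\mu(r)}{\phi(r)}c_r(n)\quad\text{for }1\le n\le x,\qquad \nu(n):=0\quad\text{otherwise}.
\]
For $f=\lambda$ or $\nu$ put $E(f):=[f]-x/\phi(q)$, so that $E(\lambda)=E_x$, and
\[
D_2(f):=E(f)^2-[f^2],\qquad D_3(f):=E(f)^3-3[f^2]E(f)+2[f^3].
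\]
For a function $X$ of $q$ and $a$ write
\[
\langle X\rangle:=\sum_{P<q\le Q}\phi(q)\sumr_aX(q,a).
\]
In \S2 we deduce the theorem from
\begin{equation}\label{key}
\langle D_k(\lambda)\rangle\ll Q^2xL^\epsilon\qquad(k=2,3;\ P<Q\le x).
\end{equation}
For the same $k$ and $Q$, we show in \S3 that
\begin{equation}\label{transfer}
\langle D_k(\lambda)\rangle=\langle D_k(\nu)\rangle+O(Q^2x)
\end{equation}
and in \S4 that
\begin{equation}\label{model}
\langle D_k(\nu)\rangle\ll Q^2xL^\epsilon .
\end{equation}
These two estimates give \eqref{key}. The simplification comes from passing to $\nu$ before any main term is evaluated. For $\nu$ the large terms cancel for each modulus separately, so they never have to be computed.

Several ideas are borrowed. Discarding the small moduli and treating three congruent primes as a ternary additive problem are Hooley's \cite{H}. Vaughan \cite{V} used $\nu$ in a third moment, though he put $[\nu]$ in place of $x/\phi(q)$ and so studied a different quantity. The passage to fractions with integer sum in \S4 follows \cite{MV} and \cite{MS}, and is carried out for progressions in \cite{L}. The divisor argument that ends \S4 is a form of one noted in \cite[\S2.1]{BK}. Whatever we need of these ideas is proved below.

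We quote three classical results from \cite[Chapters 25, 26, 29]{D}. They are stated there for $\Lambda$, and the higher prime powers are absorbed by the error terms. Write $e(\theta):=e^{2\pi i\theta}$, $\hat f(\theta):=\sum_nf(n)e(n\theta)$ and $v(\beta):=\sum_{1\le n\le x}e(n\beta)$. Let $C>0$ be fixed and $(b,r)=1$. The Barban--Davenport--Halberstam theorem, the Siegel--Walfisz theorem and Vinogradov's estimate give respectively
\begin{align}
\sum_{q\le T}\sumr_aE_t(q,a)^2&\ll_CTt\log t&&\text{if }t/(\log t)^C\le T\le t,\label{bdh}\\
\hat\lambda(b/r+\beta)&=\frac{\mu(r)}{\phi(r)}v(\beta)+O_C\Big(\frac x{L^C}\Big)&&\text{if }r\le L^C,\ |\beta|\le L^C/x,\label{sw}\\
\hat\lambda(b/r+\beta)&\ll\Big(\frac x{\sqrt r}+x^{4/5}+\sqrt{xr}\Big)L^4&&\text{if }|\beta|\le1/r^2.\label{vin}
\end{align}
The case $r=1$, $\beta=0$ of \eqref{sw} is the prime number theorem. We also use the elementary bounds
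\[
\tau(n)\ll n^\epsilon,\quad \frac n{\phi(n)}\ll\log\log 3n,\quad\sum_{n\le x}\frac1{\phi(n)}\ll L,\quad\sum_{n\le y}\tau(n)^j\ll_j y(\log 2y)^{2^j-1}.
\]

\section{Proof that \eqref{key} $\implies$ the theorem}

For $q\le x$ we have trivially $\phi(q)|E_x|\ll xL$, and by the prime number theorem
\begin{equation}\label{diag}
\sumr_a[\lambda^k]=\sum_{\substack{p\le x\\p\nmid q}}(\log p)^k=xL^{k-1}+O(xL^{k-2})\qquad(k=2,3).
\end{equation}
With \eqref{bdh} these give
\[
\sum_{q\le P}\phi(q)\sumr_a\Big(|E_x|^3+[\lambda^2]|E_x|+[\lambda^3]\Big)\ll Px^2L^2=\frac{x^3}{L^A}.
\]
Since also $P^2xL^2\le x^3/L^A$, the theorem holds for $Q\le P$. Now let $Q>P$. Then \eqref{offdiag} follows from \eqref{key} with $k=3$, and for \eqref{asymp} it remains to evaluate $\langle E_x^3\rangle$.

First we note that
\begin{equation}\label{var}
\langle E_t^2\rangle\ll Q^2tL\qquad(1\le t\le x).
\end{equation}
Indeed, any moduli with $P<q\le t$ are covered by \eqref{bdh} with $T=\min(Q,t)$. If $q>t$ then each class contains at most one prime up to $t$, so the sum of $E_t^2$ over $a$ is at most $\sum_{p\le t}(\log p)^2+t^2/\phi(q)\ll tL$.

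By partial summation
\[
[\lambda^2]=LE_x-\int_1^xE_t\frac{dt}t+\frac{xL-x+1}{\phi(q)}.
\]
Multiply by $E_x$ and apply $\langle\cdot\rangle$. The integral contributes $O(Q^2xL)$, because $\langle E_tE_x\rangle\ll Q^2L\sqrt{tx}$ by \eqref{var} and Cauchy's inequality. The last term also contributes $O(Q^2xL)$, because $\sum'_aE_x\ll x/L^B<Q$ by the prime number theorem. Hence
\[
\langle[\lambda^2]E_x\rangle=L\langle E_x^2\rangle+O(Q^2xL).
\]
Using \eqref{key} first with $k=3$ and then with $k=2$, and finally \eqref{diag}, we get
\begin{align*}
\langle E_x^3\rangle&=3L\langle E_x^2\rangle-2\langle[\lambda^3]\rangle+O(Q^2xL^{1+\epsilon})\\
&=3L\langle[\lambda^2]\rangle-2\langle[\lambda^3]\rangle+O(Q^2xL^{1+\epsilon})\\
&=xL^2\sum_{P<q\le Q}\phi(q)+O(Q^2xL^{1+\epsilon}).
\end{align*}
The last sum is $3Q^2/\pi^2+O(P^2+QL)$, and \eqref{asymp} follows.\qed

\section{Proof of \eqref{transfer}}

Put $g:=\lambda-\nu$. We begin with the standard fact that
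\begin{equation}\label{uniform}
\sup_\theta|\hat g(\theta)|\ll xL^4R^{-1/2}.
\end{equation}
Let $T:=x/R^3$. By Dirichlet's theorem $\theta=b/r+\beta$ with $(b,r)=1$, $r\le T$ and $|\beta|\le1/(rT)$. Modulo $1$, every other fraction with denominator $s\le R$ is at distance at least $1/(rs)-1/(rT)\ge1/(2RT)$ from $\theta$. Opening the Ramanujan sums and summing geometric series, we find
\[
\hat\nu(\theta)=1_{r\le R}\,\frac{\mu(r)}{\phi(r)}v(\beta)+O(R^2T).
\]
As $R^2T=x/R$, we obtain \eqref{uniform} from \eqref{sw} if $r\le R$ and from \eqref{vin} if $r>R$.

Next let $w,f_1,f_2,f_3$ be finitely supported functions on $\mathbb Z$ and let $l,l'$ be non-zero integers. Then
\begin{multline*}
\sum_{q,n}w(q)f_1(n)f_2(n+lq)f_3(n+l'q)\\
=\int_0^1\!\!\int_0^1\hat w(l\theta)\hat f_1\big(\theta+(l-l')\beta\big)\hat f_2(l'\beta-\theta)\hat f_3(-l\beta)\,d\beta\,d\theta .
\end{multline*}
To see this, expand the right side with variables $q,n_1,n_2,n_3$. The $\theta$-integral forces $n_2=n_1+lq$, and the $\beta$-integral then forces $n_3=n_1+l'q$. Cauchy's inequality in $\beta$ and Parseval's identity give, with $\|\cdot\|_2$ the $\ell^2$ norm,
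\begin{equation}\label{tri}
\Big|\sum_{q,n}w(q)f_1(n)f_2(n+lq)f_3(n+l'q)\Big|\le\sup|\hat f_1|\cdot\|f_2\|_2\|f_3\|_2\int_0^1|\hat w(\theta)|\,d\theta .
\end{equation}

Let $N_j(f)$ be the sum of $f(n_1)\cdots f(n_j)$ over the ordered $j$-tuples of \emph{distinct} integers congruent to $a$ modulo $q$. Thus
\[
N_0=1,\quad N_1=[f],\quad N_2=[f]^2-[f^2],\quad N_3=[f]^3-3[f^2][f]+2[f^3],
\]
and expanding the definition of $D_k$ shows that
\begin{equation}\label{distinct}
D_k(f)=\sum_{j=0}^k\binom kj\Big(-\frac x{\phi(q)}\Big)^{k-j}N_j(f).
\end{equation}
For $1\le j\le k$ we change $\lambda$ to $\nu$ in $N_j$ one factor at a time. Each change leaves a sum in which one factor is $g$. Call the argument of that factor $n$. The other arguments have the form $n+lq$ with $0<|l|\le L^B$, because they are distinct from $n$ and $q>P$. Therefore $\langle D_k(\lambda)-D_k(\nu)\rangle$ is a combination, with bounded coefficients, of $O(L^{2B})$ sums
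\[
S=x^{1-m}\sum_{P<q\le Q}\phi(q)^m\sum_{(n,q)=1}g(n)f(n+lq)f'(n+l'q).
\]
Here $m=1+j-k\in\{1,0,-1\}$, the integers $l,l'$ are non-zero, and $f,f'$ are $\lambda$ or $\nu$. If $j<3$, we take each missing factor to be the indicator function of $[1,2x]$ evaluated at $n+q$, which equals $1$ whenever $g(n)\ne0$.

For squarefree $r$ we have $|c_r(n)|=\phi((r,n))$, so
\[
|\nu(n)|\le\sum_{d\mid n}\sum_{s\le R}\frac1{\phi(s)}\ll L\tau(n).
\]
Hence in every case $f$ and $f'$ are supported on $[1,2x]$ and are $O(L\tau(n))$. Now insert
\[
1_{(n,q)=1}=\sum_{d\mid(n,q)}\mu(d),\qquad\Big(\frac{\phi(q)}q\Big)^m=\sum_{u\mid q}\xi(u),
\]
where $\xi(u)$ is $\mu(u)/u$, $1_{u=1}$ or $\mu^2(u)/\phi(u)$ according as $m=1,0,-1$. In each case $\sum_{u\le x}|\xi(u)|\ll L$. Writing $f_d$ for the restriction of $f$ to the multiples of $d$, we obtain
\[
S=\sum_{d,u\le x}\mu(d)\xi(u)\sum_{q,n}w(q)g_d(n)f_d(n+lq)f'_d(n+l'q),
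\]
where $w(q)=x(q/x)^m$ if $P<q\le Q$, $d\mid q$ and $u\mid q$, and $w(q)=0$ otherwise. We bound the factors in \eqref{tri}.
\begin{itemize}
\item Since $\hat g_d(\theta)=d^{-1}\sum_{b=1}^d\hat g(\theta+b/d)$, the bound \eqref{uniform} holds for $g_d$.
\item Both $\|f_d\|_2^2$ and $\|f'_d\|_2^2$ are $\ll L^2\sum_{n\le2x/d}\tau(dn)^2\ll xL^5\tau(d)^2/d$.
\item The sum of $e(q\theta)$ over an arithmetic progression with at most $x$ terms has $L^1$ norm $O(L)$. The function $x(q/x)^m$ is monotonic and at most $xL^B$ on $[P,Q]$, so partial summation gives $\int_0^1|\hat w|\ll xL^{B+1}$.
\end{itemize}
Summing over $u$ and $d$, with $\sum_{d\le x}\tau(d)^2/d\ll L^4$, we conclude that
\[
S\ll x^3L^{B+15}R^{-1/2}=x^3L^{-4B}.
\]
The $O(L^{2B})$ sums therefore total $O(x^3L^{-2B})=O(P^2x)$, which gives \eqref{transfer}.\qed

\section{Proof of \eqref{model}}

Fix $q\in(P,Q]$ and put $\delta_q:=1+\tau(q)/L^3$. We shall show that
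\begin{equation}\label{single}
\sumr_aD_k(\nu)\ll\delta_q^3\,xL^\epsilon .
\end{equation}
This implies \eqref{model}, since $\phi(q)\le Q$ and $\sum_{q\le Q}\delta_q^3\ll Q$.

Let $\mathcal F$ be the set of $\alpha\in\mathbb Q/\mathbb Z$ whose reduced denominator is at most $R$ and coprime to $q$. Multiplication by $q$ permutes $\mathcal F$ and preserves denominators. In the definition of $\nu$, factor each squarefree modulus as $dr$ with $d\mid q$ and $(r,q)=1$. If $(n,q)=1$ then $c_{dr}(n)=\mu(d)c_r(n)$, so for such $n\in[1,x]$
\[
\nu(n)=\sum_{\alpha\in\mathcal F}\gamma(\alpha)e(n\alpha),\qquad
\gamma(\alpha):=\frac{\mu(r)}{\phi(r)}\sum_{\substack{d\mid q\\d\le R/r}}\frac{\mu^2(d)}{\phi(d)},
\]
where $r$ is the denominator of $\alpha$. The complete sum over $d\mid q$ equals $q/\phi(q)$, and hence
\begin{equation}\label{coef}
\gamma(\alpha)\ll\frac{L^\epsilon}r,\qquad\gamma(0)\ge1,\qquad0\le\frac q{\phi(q)}-\gamma(0)\ll\frac{\tau(q)L}R.
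\end{equation}

The integers of $[1,x]$ in the class $a$ are the $a+lq$ with $0\le l<H$, where $H=H(a)\geq1$ and $|H-x/q|\le1$. With $\|\beta\|$ the distance from $\beta$ to $\mathbb Z$, let
\[
G(\beta):=\sum_{0\le l<H}e(l\beta),\qquad\text{so that}\qquad|G(\beta)|\le\min(H,1/\|\beta\|).
\]
Define $G^*(\beta):=G(\beta)$ for $\beta\ne0$, and $G^*(0):=H-x/(\gamma(0)\phi(q))$. By \eqref{coef} and $x/q\le L^B$,
\[
G^*(0)=\Big(H-\frac xq\Big)-\frac x{q\gamma(0)}\Big(\frac q{\phi(q)}-\gamma(0)\Big)\ll\delta_q .
\]
This is where the main terms cancel. We have $E(\nu)=\sum_\alpha\gamma(\alpha)e(a\alpha)G^*(q\alpha)$. Expanding $[\nu^2]$ and $[\nu^3]$ in the same way gives
\begin{equation}\label{expand}
D_k(\nu)=\sum_{\alpha_1,\dots,\alpha_k\in\mathcal F}\gamma(\alpha_1)\cdots\gamma(\alpha_k)\,e\big(a(\alpha_1+\dots+\alpha_k)\big)K_k,
\end{equation}
where, with $\beta_i:=q\alpha_i$,
\begin{align*}
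K_2&:=G^*(\beta_1)G^*(\beta_2)-G(\beta_1+\beta_2),\\
K_3&:=G^*(\beta_1)G^*(\beta_2)G^*(\beta_3)-3G^*(\beta_1)G(\beta_2+\beta_3)+2G(\beta_1+\beta_2+\beta_3).
\end{align*}

Consider first the terms with $\sigma:=\alpha_1+\dots+\alpha_k\ne0$. The range $1\le a\le q$ splits into at most two intervals $I$ on which $H$, and hence $K_k$, is constant. The denominator of $\sigma$ is at most $R^3$ and coprime to $q$, so $\|d\sigma\|\ge R^{-3}$ for $d\mid q$. Thus
\[
\sumr_{a\in I}e(a\sigma)=\sum_{d\mid q}\mu(d)\sum_{dn\in I}e(nd\sigma)\ll\tau(q)R^3.
\]
There are at most $R^6$ terms, and $R$, $H$, $\tau(q)$, $\delta_q$ and $\gamma(\alpha)$ are all $O(x^\epsilon)$. So these terms contribute $O(x^{1/2})$ to \eqref{single}.

In the remaining terms $\beta_1+\dots+\beta_k=0$, and we bound them for each $a$ separately. Write $\beta_i=b_i/r_i$ in lowest terms with $-r_i/2<b_i\le r_i/2$, so that $\|\beta_i\|=|b_i|/r_i$. The bounds for $G$ and $G^*(0)$ give
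\[
K_k\ll\delta_q^3H\times\begin{cases}
1&\text{if every $\beta_i$ is zero},\\
\|\beta\|^{-1}&\text{if exactly two are non-zero, say $\beta$ and $-\beta$},\\
\|\beta_1\|^{-1}\|\beta_2\|^{-1}&\text{if $k=3$ and none is zero}.
\end{cases}
\]
By \eqref{coef}, the contribution of these terms to \eqref{expand} is therefore
\begin{equation}\label{last}
\ll\delta_q^3HL^\epsilon\Bigg(1+\sum_{r\le R}\ \sum_{0<|b|\le R}\frac1{|b|r}+\sum_{\substack{\beta_1,\beta_2,\beta_3\in\mathcal F\setminus\{0\}\\\beta_1+\beta_2+\beta_3=0}}\frac1{|b_1b_2|r_3}\Bigg).
\end{equation}
The double sum is $O((\log R)^2)$.

In the last sum fix $b_1$, $b_2$ and $r_3$. Write $r_1=du_1$ and $r_2=du_2$ with $(u_1,u_2)=1$, so that
\[
\beta_1+\beta_2=\frac{b_1u_2+b_2u_1}{du_1u_2}.
\]
This fraction has reduced denominator $r_3>1$, so its numerator is non-zero and
\[
du_1u_2\mid r_3(b_1u_2+b_2u_1).
\]
The numerator is coprime to $u_1u_2$. Hence $u_1$ and $u_2$ divide $r_3$, and once they are chosen $d$ divides a known non-zero integer of size at most $R^3$. By the divisor bound there are $O(R^\epsilon)$ choices for $u_1,u_2,d$, and these determine all three fractions. The last sum in \eqref{last} is thus $O(R^\epsilon(\log R)^3)$.

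Since $R$ is a fixed power of $L$, the whole of \eqref{last} is $O(\delta_q^3L^\epsilon x/q)$. Summing over the $\phi(q)$ values of $a$ gives \eqref{single}, and the proof of the theorem is complete.\qed

\end{document}
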